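# The stationarity threshold and the long memory of FIGARCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the FIGARCH equation to have a strictly stationary solution. It is a special case of a criterion for integrated ARCH(∞) equations. A solution exists for every nondegenerate innovation law if and only if $d\ge 1/2$. For FIGARCH$(0,d,0)$ with a fixed innovation law there is a sharp threshold $d_c<1/2$, which we compute exactly when the squared innovations fluctuate little. With Gaussian innovations there is no stationary solution for $d\le 0.34$. Whenever the process exists it has long memory: the autocovariances of $|y_t|^s$, $0<s<1$, are $n^{-d+o(1)}$.

## 1. Introduction

Let $(z_t)_{t\in\mathbb Z}$ be i.i.d. with $Ez_0^2=1$ and $P(z_0^2=1)<1$. The integrated ARCH(∞) equation is

$$y_t=\sigma_tz_t,\qquad \sigma_t^2=\omega+\sum_{j\ge1}a_jy_{t-j}^2,\qquad a_j\ge0,\quad \sum_ja_j=1. \tag{1}$$

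We take $\omega>0$ unless stated otherwise. A *stationary solution* is one for which $(\sigma_t,z_t)$ is strictly stationary and $\sigma_t<\infty$. It is *causal* if $\sigma_t$ is a function of $(z_s)_{s<t}$. We use two conditions on the coefficients.

- **(A)** $\sum_j j^\delta a_j<\infty$ for some $\delta\in(0,1]$.
- **(H$_d$)** $a_j\asymp j^{-1-d}$ for all large $j$, where $0<d<1$.

Condition (H$_d$) implies (A) for every $\delta<d$. The FIGARCH$(p,d,q)$ models of Baillie, Bollerslev and Mikkelsen [BBM] satisfy (H$_d$). The basic case FIGARCH$(0,d,0)$ is $\sum_j a_jx^j=1-(1-x)^d$.

### Previous results

Fitted GARCH models usually lie close to the integrated boundary. Berkes, Horváth and Kokoszka [BHK] studied GARCH(1,1) sequences approaching that boundary and found growing oscillations. With fixed parameters, integrated GARCH is stationary [N, BP]. For FIGARCH, the standard long-memory alternative, even existence has remained largely open. The best results known to us are these.

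- Kazakevičius and Leipus [KL1] proved existence for exponentially decaying $a_j$, under a logarithmic moment condition on $z_0$.
- Douc, Roueff and Soulier [DRS] proved existence when $E|z_0|^{2\theta}\sum_j a_j^\theta<1$ for some $\theta<1$. This covers FIGARCH$(0,d,0)$ for $d$ close enough to 1. They list as open problems existence under mild assumptions on $z_0$, the tail behaviour, and the memory properties. See also [DHHS].
- Giraitis, Surgailis and Škarnulis [GSS] treated the different equation with $\omega=0$. They characterized when it has a nonzero solution with finite fourth moment, and proved that this solution has long memory.

### New results

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be an independent renewal process with step law $(a_j)$. Write $\mathbf P,\mathbf E$ for its law and expectation. Put $u_n=\mathbf P(n\in\tau)$, so that $\sum u_nx^n=(1-\sum a_jx^j)^{-1}$. Define

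$$\xi_n=z_{-n}^2,\qquad v=\operatorname{Var}\xi_0,\qquad \chi=v\sum_{j\ge1}u_j^2\in(0,\infty],$$

$$W_n=\mathbf E\prod_{m\in\tau\cap[1,n]}\xi_m,\qquad Z_n^{(k)}=\mathbf E\Big[1_{\{\tau_k=n\}}\prod_{i=1}^k\xi_{\tau_i}\Big],\qquad \rho_k=\sum_nE\big[(Z_n^{(k)})^\theta\big].$$

The nonnegative martingale $W_n$ has a limit $W_\infty$. We say that *strong disorder* holds if $W_\infty=0$ a.s., and *weak disorder* otherwise. The condition of [DRS] is $\rho_1<1$.

**Theorem 1 (existence criterion).** Assume (A) and fix $\theta\in(1/(1+\delta),1)$. If $\chi=1$, assume also (H$_d$). The following are equivalent.

1. Equation (1) has a stationary solution.
2. $\chi>1$ and strong disorder holds.
3. $\rho_k<1$ for some $k$.

When they hold, the minimal solution is causal and satisfies $P(\sigma_0^2>x)=x^{-1+o(1)}$. A stationary solution then also exists for the coefficients $(\lambda a_j)$, for some $\lambda>1$.

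If $\chi\ne1$, exactly one of the following holds: (1) has a stationary solution, or the equation with $\omega=0$ has a causal stationary solution with $0<E\sigma_0^2<\infty$.

**Theorem 2 (existence for all innovations).** Under (A), equation (1) has a stationary solution for every innovation law if and only if $\sum u_j^2=\infty$. This holds whenever $\sum_{j>n}a_j=O(n^{-1/2})$. Under (H$_d$), it holds if and only if $d\ge1/2$.

**Theorem 3 (the threshold).** Fix the innovation law and consider FIGARCH$(0,d,0)$.

(a) There is $d_c\in[0,1/2)$ such that a stationary solution exists if and only if $d>d_c$.

(b) If $Ez_0^4<\infty$, then $d_c\ge d_2$, where $d_2\in(0,1/2)$ is the unique root of
$$\frac{\Gamma(1-2d)}{\Gamma(1-d)^2}=\frac{Ez_0^4}{Ez_0^4-1}.$$

(c) There is an absolute constant $c_0>0$ such that $d_c=d_2$ whenever $E|z_0^2-1|^3\le c_0$.

For Gaussian innovations $d_2=0.340\ldots$, so $0.34<d_c<0.5$.

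**Theorem 4 (long memory).** Assume (H$_d$) and that a stationary solution exists. Then it is unique, and for every $s\in(0,1)$,
$$\operatorname{Cov}(|y_0|^s,|y_n|^s)=n^{-d+o(1)}.$$

The covariances are thus never summable, and the memory becomes shorter as $d$ increases. Uniqueness is included for completeness; see [KL2] for earlier uniqueness theorems. We do not determine the Gaussian value of $d_c$. We identify the tail exponent, but do not prove the regular variation conjectured in [DRS].

### Method and credit

The Volterra series of (1) is a sum of partition functions of the *disordered pinning model* at its annealed critical point. We have not seen this connection used before.

For pinning with regularly varying step laws, the criterion $\sum u_j^2=\infty$ for a shift of the critical point was proved by Berger and Lacoin [BL], following [DGLT, GLT] and others. Theorems 1 and 2 give that shift without regular variation and without any moment of $\xi_0$ beyond the first.

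The martingale $W_n$ was used for pinning in [L], and the fractional moment method in [DGLT]. Lemma 4 and Proposition 5 adapt the strategy by which Junk and Lacoin [JL1, JL2] proved that strong and very strong disorder coincide for directed polymers. Proposition 3 is a short substitute for their localization theorem; compare also [CH]. Lemma 6 is an analogue of a moment bound of Junk [J]. The third-moment expansion in Section 6 is organized as in [CSZ]. The equality in Theorem 3(c) contrasts with the strict inequality expected in [JL2] in the analogous polymer setting.

Below, $c$ and $C$ are positive constants that may change from line to line.

## 2. Preliminaries

Reverse time by setting $h_n=\sigma_{-n}^2$. Equation (1) becomes

$$h_n=\omega+\sum_{j\ge1}a_j\xi_{n+j}h_{n+j}. \tag{2}$$

Let $\eta_n=\xi_n-1$, $\mathcal F_n=\sigma(z_{-1},\dots,z_{-n})$ and $\mathcal G_n=\sigma(\xi_l:l\ge n)$. For $n\le0$, $\mathcal F_n$ is trivial. Write $Y^{[n]}$ for the variable $Y$ evaluated on the shifted sequence $(\xi_{n+l})_l$. Set $Z(m,m)=1$ and, for $m<n$,

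$$Z(m,n)=\sum_{k\ge1}\ \sum_{m=t_0<\dots<t_k=n}\ \prod_{i=1}^ka_{t_i-t_{i-1}}\xi_{t_i}.$$

Then $Z(l,n)\ge Z(l,m)Z(m,n)$ for $l\le m\le n$. Put

$$Z_n=Z(0,n)=\sum_kZ_n^{(k)},\qquad S_m=\sum_{n\ge m}Z(m,n),\qquad G_n=\sum_{0\le m<n}Z_ma_{n-m}.$$

For $n\ge1$ we have $Z_n=G_n\xi_n$, where $G_n$ is $\mathcal F_{n-1}$-measurable and $EG_n=u_n$.

By induction on $N$, every solution of (2) satisfies

$$h_0=\sum_{m=0}^NZ_m\Big(\omega+\sum_{l>N}a_{l-m}\xi_lh_l\Big). \tag{3}$$

Hence $h_0\ge\omega S_0$. Conversely, $(\omega S_n)$ solves (2). We recover the standard fact that **a stationary solution exists if and only if $S_0<\infty$ a.s.** The minimal solution is then $\omega S_n$, which is causal.

Let $\bar a_n=\sum_{j>n}a_j$. Decomposing at the last renewal in $[0,n]$ gives

$$W_n=\sum_{m=0}^nZ_m\bar a_{n-m}\ge Z_n,\qquad W_n-W_{n-1}=Z_n-G_n=G_n\eta_n. \tag{4}$$

Solving the renewal equation $Z_n=\sum_{m<n}a_{n-m}Z_m+G_n\eta_n$ gives

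$$G_n=u_n+\sum_{m=1}^{n-1}u_{n-m}G_m\eta_m. \tag{5}$$

Finally, let $U_n=\sum_{j=0}^nu_j$. The identity $\sum_{m=0}^n u_m\bar a_{n-m}=1$ implies

$$\frac{n+1}{\bar a_0+\dots+\bar a_n}\le U_n\le\frac1{\bar a_n}. \tag{6}$$

In particular, $U_n\asymp n^d$ under (H$_d$).

**Lemma 1.**

(a) If $S_0<\infty$ a.s., then strong disorder holds.

(b) Weak disorder holds if and only if (2) with $\omega=0$ has a causal stationary solution of mean 1. In that case $h_n=W_\infty^{[n]}$, and $(W_n)$ is uniformly integrable.

(c) Under weak disorder, this solution satisfies $\sum_ju_j^2h_j^2\eta_j^2<\infty$ a.s. Moreover, $\sum_j u_j^2<\infty$.

(d) If $\chi<1$, then weak disorder holds.

*Proof.* (a) Apply dominated convergence to the sum in (4).

(b) If $h$ is such a solution, (3) and (4) give $E[h_0\mid\mathcal F_N]=W_N$. So $(W_N)$ is uniformly integrable and $W_\infty=h_0$.

Conversely, $W_N\ge\sum_{j\le N}a_j\xi_jW_{N-j}^{[j]}$. Fatou's lemma gives $W_\infty\ge\sum_ja_j\xi_jW_\infty^{[j]}$. Both sides have the same finite mean, so they are equal a.s. Under weak disorder, $W_\infty^{[n]}/EW_\infty$ is therefore a solution.

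(c) By (3) with $N=j-1$, the variable $h_0$ is affine in $\xi_j$ with slope $G_jh_j$. Thus
$$E[h_0\mid\mathcal G_j]-E[h_0\mid\mathcal G_{j+1}]=u_jh_j\eta_j.$$
Burkholder's weak-type inequality says that the square function of a nonnegative mean-one martingale exceeds $x$ with probability at most $3/x$. Applying it to finite segments of this reversed martingale shows that $Q=\sum_j u_j^2h_j^2\eta_j^2$ is finite a.s.

Choose $c>0$ with $q=P(h_0|\eta_0|\ge c)>0$, and then $K$ with $P(Q>K)<q/2$. By stationarity,
$$K\ge E[Q;\,Q\le K]\ge \tfrac12c^2q\sum_{j\ge1} u_j^2.$$

(d) By (5) and orthogonality, $\sum_{n\le N}EG_n^2\le\sum_{n\ge1} u_n^2+\chi\sum_{n\le N}EG_n^2$. So $\sum_n EG_n^2<\infty$, and by (4) the martingale $W$ is bounded in $L^2$. ∎

*Remark.* Suppose (1) is started with $y_t=0$ for $t<0$. Then $\sigma_n^2$ has the law of $\omega\sum_{m\le n}Z_m=\omega\sum_{j\le n}u_jW_{n-j}$. Hence $\sigma_n^2/(\omega U_n)\to W_\infty$ in law. Under weak disorder, FIGARCH therefore has growing oscillations like those found in [BHK], here of order $n^{d/2}$ and with fixed parameters.

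## 3. The borderline case

Write $\chi_n=v\sum_{j=1}^nu_j^2$.

**Lemma 2.** If (H$_d$) holds and $\chi=1$, then there is no stationary solution.

*Proof.* By (6), there is an integer $K$ with $U_{Kn}-U_n\ge n^d$ for all $n\ge1$. Cauchy–Schwarz gives
$$1-\chi_n=v\sum_{j>n}u_j^2\ge cn^{2d-1}.$$

We now sum over starting points. Let $Y_m=\sum_{l=1}^m\xi_lZ(l,m)$. Then $Y_m=g_m\xi_m$, where $g_m=1+\sum_{1\le l<m}a_{m-l}Y_l$. As in (5),
$$g_m=U_{m-1}+\sum_{1\le l<m}u_{m-l}g_l\eta_l.$$
By orthogonality, $\sum_{m\le n}Eg_m^2\le nU_n^2/(1-\chi_n)\le Cn^2$.

The sum $\Sigma_n=\sum_{m\le n}Y_m$ has mean of order $n^{1+d}$. Since $\Sigma_n-E\Sigma_n=\sum_{l\le n}U_{n-l}g_l\eta_l$, its variance is at most $Cn^{2+2d}$. The Paley–Zygmund inequality gives $P(\Sigma_n\ge cn^{1+d})\ge c$.

Keeping only the paths whose first step lands in $(n,2n]$, we obtain, for large $n$,
$$\sum_{m>n}Z_m\ge cn^{-1-d}\,\Sigma_n^{[n]}.$$
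So the tails of the series $S_0$ do not tend to zero in probability. ∎

## 4. Strong disorder and $\chi>1$ imply existence

Let $Z_n^*=\max_{0\le m\le n}Z_m$ and $G_n^*=\max(1,G_1,\dots,G_n)$, with limits $Z^*$ and $G^*$. Since $\sum a_j=1$, we have $G_n\le Z_{n-1}^*$, and so $G^*\le Z^*$.

**Proposition 3.** If $\chi>1$ and strong disorder holds, then $EZ^*=\infty$.

*Proof.* Put $V_n=\sum_{m=1}^nG_m^2$. We first show that

$$EV_T\le C\,E(G_T^*)^2 \tag{7}$$

for every bounded stopping time $T$ such that $G_T^*$ is bounded. The constant does not depend on $T$. Fix $j_0$ with $a_{j_0}>0$, and note that $a_{j_0}Z_m\le G_{m+j_0}$.

*Case $v=\infty$.* Choose $K$ with $E(\xi_0\wedge K)^2\ge2a_{j_0}^{-2}$. Treating the last $j_0$ terms separately, we have pathwise
$$\sum_{m=1}^TG_m^2(\xi_m\wedge K)^2\le a_{j_0}^{-2}V_T+j_0K^2(G_T^*)^2.$$
The left side has expectation at least $2a_{j_0}^{-2}EV_T$. This proves (7).

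*Case $v<\infty$.* Choose $L$ with $\chi_L>1$. The event $\{T\ge n-L\}$ lies in $\mathcal F_{n-L-1}$. After multiplication by its indicator, the terms of (5) with $m\ge n-L$ are orthogonal to each other and to the remaining terms. Hence
$$E[G_n^2;\,T\ge n-L]\ge v\sum_{1\le j\le L,\ j<n}u_j^2\,E[G_{n-j}^2;\,T\ge n-j].$$
Summing over $n$ gives $EV_{T+L}\ge\chi_LEV_T$.

For $1\le i\le L$ we have $G_{T+i}\le Z_T^*\prod_{l=1}^L(1\vee\xi_{T+l})$. Therefore
$$(\chi_L-1)EV_T\le E(V_{T+L}-V_T)\le C_L\,E(Z_T^*)^2.$$
For any $K\ge1$,
$$(Z_T^*)^2\le K^2(G_T^*)^2+\sum_{m=1}^TG_m^2\xi_m^21_{\{\xi_m>K\}}.$$
The last sum has expectation $E[\xi_0^2;\xi_0>K]\,EV_T$. For large $K$ it can be absorbed in the left side of the previous inequality. This proves (7).

We finish with Lenglart's domination argument. For $x\ge1$, apply (7) to $T=N\wedge\inf\{n\ge0:G_{n+1}>x\}$ and let $N\to\infty$. This gives
$$P(V_\infty>x^2)\le P(G^*>x)+Cx^{-2}E(G^*\wedge x)^2.$$
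Since $\int_0^\infty x^{-2}(g\wedge x)^2\,dx=2g$, integration yields $EV_\infty^{1/2}\le CEG^*\le CEZ^*$.

By (4), $\sum_n(W_n-W_{n-1})^2\le(1+a_{j_0}^{-2})V_\infty$. Davis's inequality bounds $E\sup_n|W_n-1|$ by a constant times the mean of the square root of this sum. If $EZ^*$ were finite, $W$ would thus be uniformly integrable, contradicting strong disorder. ∎

**Lemma 4.** Suppose $EZ^*=\infty$. For every $\varepsilon>0$ there are $c,C>0$ such that, for all $x\ge2$,
$$P\Big(\max_{n\le C\log x}Z_n\ge x\Big)\ge cx^{-1-\varepsilon}.$$

*Proof.* There is $b>2$ with $P(Z^*>b)>b^{-1-\varepsilon}$. Hence $P(Z_M^*\ge b)\ge b^{-1-\varepsilon}$ for some $M$. Restart at the first time $n$ with $Z_n\ge b$, and repeat. Supermultiplicativity and the strong Markov property of the i.i.d. sequence give
$$P(Z_{rM}^*\ge b^r)\ge b^{-r(1+\varepsilon)}.$$
Take $r=\lceil\log x/\log b\rceil$. ∎

**Proposition 5.** Assume (A) and $EZ^*=\infty$. Then $\rho_k\to0$ for every $\theta\in(1/(1+\delta),1)$.

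*Proof.* Put $\beta=\theta(1+\delta)-1>0$ and fix an integer $R\ge2/\beta$. For large $k$, set $N=k^R$ and $x=N^3$.

*Large $n$.* We have $\mathbf E\tau_k^\delta\le Ck$. Jensen's and Hölder's inequalities give
$$\sum_{n>N}E(Z_n^{(k)})^\theta\le\sum_{n>N}\mathbf P(\tau_k=n)^\theta\le(Ck)^\theta\Big(\sum_{n>N}n^{-\delta\theta/(1-\theta)}\Big)^{1-\theta}\le Ck^\theta N^{-\beta}\to0.$$

*Small $n$.* Let $Y=\sum_{n\le N}Z_n^{(k)}$, so that $EY\le1$. Define
$$A=\{Z(s,t)\ge x\text{ for some }0\le s<N,\ t\ge s\}.$$
By (4) and Doob's inequality, $P(A)\le N/x=N^{-2}$. Hölder's inequality gives

$$\sum_{n\le N}E(Z_n^{(k)})^\theta\le N^{1-\theta}EY^\theta\le N^{1-\theta}\Big(N^{-2(1-\theta)}+E[Y;A^c]^\theta\Big). \tag{8}$$

Apply Lemma 4 with $\varepsilon=1/(6R)$. Let $\ell=\lceil C\log x\rceil$ and $B_s=\{\max_{n\le\ell}Z(s,s+n)\ge x\}$. Optional stopping at the first $n$ with $Z_n\ge x$ gives
$$E[W_\ell;B_0]\ge xP(B_0)\ge cx^{-\varepsilon}=ck^{-1/2}.$$

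Let $m=\lfloor k/\ell\rfloor$. If $\tau_k\le N$ and $A$ fails, then none of the events $B_{\tau_{i\ell}}$, $0\le i<m$, occurs. Thus
$$E[Y;A^c]\le\mathbf E\,E\Big[\prod_{j=1}^k\xi_{\tau_j}\prod_{i=0}^{m-1}1_{B_{\tau_{i\ell}}^c}\Big].$$
Given $\tau$, the event $B_{\tau_{i\ell}}$ depends only on the $\xi$'s indexed by $(\tau_{i\ell},\tau_{(i+1)\ell}]$. These intervals are disjoint, and the corresponding groups of steps of $\tau$ are i.i.d. The right side therefore equals
$$E[W_\ell;B_0^c]^m\le\exp(-ck^{1/2}/\log k).$$
So (8) tends to zero. ∎

## 5. Proofs of Theorems 1, 2 and 3(a,b)

**Proof of Theorem 1.** Statement 1 implies statement 2 by Lemma 1(a), Lemma 1(d) and Lemma 2. Statement 2 implies statement 3 by Propositions 3 and 5.

Assume statement 3. Split paths after $k$ steps and use $(\sum x_i)^\theta\le\sum x_i^\theta$. This gives $\rho_{k+l}\le\rho_k\rho_l$. Also $\rho_1<\infty$, by (A) and Hölder's inequality. Hence

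$$\rho_k\le Ce^{-ck},\qquad ES_0^\theta\le\sum_k\rho_k<\infty. \tag{9}$$

This proves statement 1.

Replacing $a_j$ by $\lambda a_j$ multiplies $\rho_k$ by $\lambda^{k\theta}$. So the series in (9) stays finite for some $\lambda>1$.

Statement 2 does not involve $\theta$, so (9) holds for all $\theta$ close to 1. This gives the upper bound on the tail. The lower bound follows from $S_0\ge Z^*$ and Lemma 4. The final assertion follows from the equivalence just proved and Lemma 1(b,d). ∎

**Proof of Theorem 2.** If $\sum u_j^2=\infty$, then $\chi=\infty$, and strong disorder holds by Lemma 1(c). Theorem 1 gives existence. If $\sum u_j^2<\infty$, every innovation law with small enough $v$ has $\chi<1$, and then there is no solution.

If $\bar a_n=O(n^{-1/2})$, then (6) gives $U_n\ge c\sqrt n$. This excludes $\sum u_j^2<\infty$, which would force $U_n=o(\sqrt n)$. The case (H$_d$) with $d\ge1/2$ is included.

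Now assume (H$_d$) with $d<1/2$. For $0<r<1$ and $|t|\le\pi$,
$$\Big|1-\sum_j a_jr^je^{ijt}\Big|\ge\sum_j a_j(1-r^j\cos jt)\ge\tfrac12\sum_j a_j(1-\cos jt)\ge c|t|^d.$$
Parseval's identity and $r\uparrow1$ give $\sum u_j^2<\infty$. ∎

**Proof of Theorem 3(a,b).** Here
$$u_n=u_n(d)=\frac{\Gamma(n+d)}{\Gamma(d)\,n!},$$
which increases with $d$. Let $I$ be the set of $d\in(0,1)$ for which a stationary solution exists.

*The set $I$ is upward closed.* Let $d'<d$ and $w_n=u_n(d')/u_n(d)$. Then $w_0=1$, and the ratios $w_{n+1}/w_n=(n+d')/(n+d)$ increase and are at most 1. Kaluza's theorem says that such a bounded log-convex sequence is the renewal sequence of a possibly terminating renewal set $\tau'$.

Take $\tau'$ independent of $\tau=\tau(d)$. Then $\tau\cap\tau'$ has renewal sequence $u(d')$, so it has the law of $\tau(d')$. Consequently,
$$W_n(d')=\mathbf E_{\tau'}\,E\big[W_n(d)\mid\xi_m,\ m\in\tau'\big].$$
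By Jensen's inequality, $E\Phi(W_n(d'))\le E\Phi(W_n(d))$ for every nonnegative convex $\Phi$. So uniform integrability passes from $d$ to $d'$. By Lemma 1(b), strong disorder at $d'$ implies strong disorder at $d$. Also $\chi(d')\le\chi(d)$. Theorem 1 now shows that $d'\in I$ implies $d\in I$.

*The set $I$ is open.* Let $d\in I$. Choose $\theta\in(1/(1+d),1)$ and $k$ with $\rho_k<1$. On a small neighbourhood of $d$, the sequence $(a_j^\theta)$ has a summable majorant $b$. Each term of the series $\rho_k$ is continuous in $d$ and is bounded by the convolution power $b^{*k}(n)$. So $\rho_k<1$ near $d$, and (9) applies there.

By Theorem 2, $1/2\in I$. This proves (a).

For $d<1/2$, Gauss's summation formula gives $\sum_{n\ge0}u_n^2=\Gamma(1-2d)/\Gamma(1-d)^2$. Hence $\chi\le1$ exactly when $d\le d_2$. Theorem 1 gives (b). ∎

## 6. The exact threshold

We now prove Theorem 3(c), staying with FIGARCH$(0,d,0)$. Weak disorder keeps all moments of $G_n$ of order below $1/(1-d)$ bounded. When $\chi>1$, the second moment grows exponentially. For $d$ near $1/2$, these two facts force the third moment to grow much faster than the second. We show that it does not.

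**Lemma 6.** Under weak disorder, $\sup_nEG_n^p<\infty$ for $1\le p<1/(1-d)$.

*Proof.* Since $EG_n^p\le EZ_n^p$, it suffices to prove that $P(Z_\ell\ge x)\le x^{-1/(1-d)}$ for all $\ell\ge1$ and $x>1$. Suppose instead that $q=P(Z_\ell\ge x)$ satisfies $xq^{1-d}>1$.

Fix $c_1>0$ with $P(|\eta_0|\ge c_1)>0$. For large $r$, consider $\lceil rq^{-r}\rceil$ consecutive blocks of $r\ell+1$ sites, starting at site 1. Call the block starting at $j$ *good* if $|\eta_j|\ge c_1$ and $Z(j,j+r\ell)\ge x^r$. Blocks are good independently, each with probability at least $cq^r$. So a good block exists with probability tending to 1.

Let $J$ be the start of the first good block, and let $h$ be the solution in Lemma 1(b). Given $J$, the variable $h_{J+r\ell}$ has the law of $h_0$. Also $J\le Cr^2q^{-r}$, and (3) gives $h_J\ge Z(J,J+r\ell)h_{J+r\ell}$. Since $u_j\ge cj^{d-1}$,
$$u_Jh_J|\eta_J|\ge c\,r^{-2}(xq^{1-d})^r\,h_{J+r\ell}.$$
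Letting $r\to\infty$ shows that $\sup_ju_jh_j|\eta_j|=\infty$ with probability at least $P(h_0>0)>0$. This contradicts Lemma 1(c). ∎

Let $\varphi(x)=v\sum_{j\ge1}u_j^2x^j$. When $1<\chi<\infty$, define $f>0$ by $\varphi(e^{-f})=1$. By (5), $v\sum_nx^nEG_n^2=\sum_{m\ge1}\varphi(x)^m$. Therefore

$$\sum_ne^{-fn}EG_n^2=\infty. \tag{10}$$

**Lemma 7.** There are absolute constants $K\ge10$ and $c_0>0$ with the following property. Suppose that
$$0<1-2d<\frac1{2K},\qquad E|\eta_0|^3\le c_0,\qquad \chi>1,\qquad Kf\le1.$$
Then $\sum_ne^{-Kfn}EG_n^3<\infty$.

*Proof.* In this proof $c$ and $C$ are absolute constants, independent of $K$. We have $d\in[0.4,0.5]$, so $u_j\asymp j^{d-1}$ uniformly. Put $\mu=Kf$.

*Step 1: expansion.* Iterating (5) gives
$$G_n=\sum_{I\subset\{1,\dots,n-1\}}u(I)\prod_{i\in I}\eta_i,$$
where $u(I)$ is the product of $u$ over the gaps of $\{0\}\cup I\cup\{n\}$. So $EG_n^3$ is a sum over triples $(I_1,I_2,I_3)$ in which no site belongs to exactly one set. A site in exactly two sets contributes $v$. A site in all three contributes at most $c_0$ in absolute value.

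Let $D$ be the total weight of the configurations with no triple site, multiplied by $e^{-\mu n}$ and summed over $n\ge1$. Cutting at the triple sites gives

$$\sum_ne^{-\mu n}EG_n^3\le\sum_{m\ge0}c_0^mD^{m+1}. \tag{11}$$

It suffices to bound $D$ by an absolute constant.

Label each double site by the pair of sets containing it. Group consecutive double sites with the same label into maximal runs. Suppose there are $r$ runs, with spans $\ell_1,\dots,\ell_r\ge0$. Let $g_0,\dots,g_r\ge1$ be the gaps before, between and after them. There are at most $3^r$ choices of labels.

The total internal weight $R(\ell)$ of a run of span $\ell$ has generating function
$$\hat R(x)=\sum_\ell R(\ell)x^\ell=\frac v{1-\varphi(x)},\qquad 0\le x<e^{-f}.$$
The set absent from run $i$ is present in the neighbouring runs, so it has a gap of length $g_{i-1}+\ell_i+g_i$. Two consecutive runs share exactly one set, which has a gap of length $g_i$. Two sets start in the first run, and two end in the last. The weight for given labels, spans and gaps is therefore

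$$u_{g_0}u_{g_r}\prod_{i=0}^ru_{g_i}\prod_{i=1}^rR(\ell_i)\,u_{g_{i-1}+\ell_i+g_i}. \tag{12}$$

This formula also holds for $r=0$.

*Step 2: summing over a span.* We claim that, for $g\ge1$,

$$\sum_{\ell\ge0}e^{-\mu\ell}R(\ell)\,u_{g+\ell}\le\frac C{\log K}\,g^{-d}. \tag{13}$$

For $t\in(0,1)$, let $s=\max(\mu,1-t)\le1$. Then $te^{-\mu}\le e^{-s}$ and $f\le s/K$. Hence
$$\frac1{\hat R(te^{-\mu})}\ge\sum_{j\ge1}u_j^2(e^{-fj}-e^{-sj})\ge(e^{-1}-e^{-2})\sum_{2/s\le j\le K/s}u_j^2\ge c\,(s/K)^{1-2d}\log K.$$
Since $K^{1-2d}\le2$, this gives $\hat R(te^{-\mu})\le C(1-t)^{2d-1}/\log K$.

Now use the representation
$$u_n=\frac{\sin\pi d}\pi\int_0^1t^{n+d-1}(1-t)^{-d}\,dt.$$
The left side of (13) is at most
$$\frac C{\log K}\int_0^1t^{g+d-1}(1-t)^{d-1}\,dt\le\frac C{\log K}\,g^{-d}.$$

*Step 3: summing over the gaps.* Splitting the sum at $g'=g$ shows that
$$\sum_{g'\ge1}u_{g'}(g+g')^{-d}(g')^{-d/2}\le C\sum_{g'\ge1}(g')^{d/2-1}(g+g')^{-d}\le Cg^{-d/2}.$$
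In $D$, discard the factors $e^{-\mu g_i}$ and sum (12) over the spans using (13). Bound one factor $u_{g_r}$ by $Cg_r^{-d/2}$. Then sum over $g_r,g_{r-1},\dots,g_1$ in turn, using the last display. We obtain
$$D\le C\sum_{r\ge0}\Big(\frac C{\log K}\Big)^r\sum_{g_0\ge1}u_{g_0}^2g_0^{-d/2}.$$
The last sum is bounded uniformly in $d\in[0.4,0.5]$. So $D\le C$ once $K$ is a large absolute constant. Finally, choose $c_0$ so small that (11) converges. ∎

**Proof of Theorem 3(c).** We have $v\le c_0^{2/3}$, and $d_2\to1/2$ as $v\to0$. After decreasing $c_0$, we may therefore assume $1-2d_2<1/(2K)$.

As $d\downarrow d_2$ we have $\chi\downarrow1$. Since $\chi-1\ge vu_1^2(1-e^{-f})$, also $f\to0$. So Lemma 7 applies to every $d>d_2$ close enough to $d_2$.

Suppose weak disorder holds at such a $d$. The exponent $p=2-1/K$ is smaller than $1/(1-d)$. Hölder's inequality and Lemmas 6 and 7 give
$$EG_n^2\le(EG_n^p)^{K/(K+1)}(EG_n^3)^{1/(K+1)}\le Ce^{fnK/(K+1)}.$$
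This contradicts (10). Thus strong disorder holds, and Theorem 1 gives a stationary solution. Hence $d_c\le d_2$, and part (b) gives equality. ∎

## 7. Proof of Theorem 4

**Uniqueness.** By (H$_d$), there is $J$ such that $a_{j+k}\le Ca_{j+J}$ for all $j\ge1$ and $k\ge0$. For any stationary solution $h$ and $m\le N$, it follows that
$$\sum_{l>N}a_{l-m}\xi_lh_l\le Ch_{N-J}.$$
For fixed $m$, the left side is the tail of a convergent series, so it tends to zero as $N\to\infty$. By stationarity, $h_{N-J}$ is a.s. bounded along a subsequence. Since $\sum Z_m<\infty$, dominated convergence in (3) along that subsequence gives $h_0=\omega S_0$.

**A pointwise estimate.** Put $r=s/2$ and $X_n=\xi_nS_n$, so that $|y_{-n}|^s=\omega^rX_n^r$. Fix $\theta<1$ larger than both $2r$ and $1/(1+d)$. Let $\kappa=\theta(1+d)\in(1,2)$.

A $k$-step path from $0$ to $n$ has a step of length at least $n/k$. Splitting the path at such a step gives
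$$E(Z_n^{(k)})^\theta\le C(k/n)^\kappa\sum_{i=0}^{k-1}\rho_i\rho_{k-1-i}.$$
Summing over $k$ and using (9), we obtain

$$EZ_n^\theta\le C(1+n)^{-\kappa}. \tag{14}$$

Let $\Pi_k=E[\,\cdot\mid\mathcal G_k]-E[\,\cdot\mid\mathcal G_{k+1}]$. By (9), $X_0^r\in L^2$. The tail σ-field is trivial, so

$$\operatorname{Cov}(X_0^r,X_n^r)=\sum_{k\ge n}E[\Pi_kX_0^r\cdot\Pi_kX_n^r]. \tag{15}$$

**Upper bound.** For $k\ge1$, replace $\xi_k$ by an independent copy $\xi'$. This changes $S_0$ by $G_kS_k(\xi'-\xi_k)$, a product of three independent factors. For $x,x'\ge1$,
$$|x^r-x'^r|\le\min(|x-x'|,|x-x'|^r)\le|x-x'|^{\theta/2}.$$
Hence $\|\Pi_kX_0^r\|_2^2\le CEG_k^\theta\le C(1+k)^{-\kappa}$, by (14). The last bound is trivially true for $k=0$ as well. By stationarity and Cauchy–Schwarz, (15) is at most
$$C\sum_{j\ge0}(1+j)^{-\kappa/2}(n+j)^{-\kappa/2}\le Cn^{1-\kappa}.$$
Letting $\theta\uparrow1$ gives the upper bound $n^{-d+o(1)}$.

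**Lower bound.** Fix $k\ge n$. For $i\in\{0,n\}$, write $E[X_i^r\mid\mathcal G_k]=\psi_i(\xi_k)$. Here $\psi_i$ is a nondecreasing function determined by $\mathcal G_{k+1}$. Put $\Delta_i=\psi_i(\xi_k)-\psi_i(\xi')$. The $k$-th term of (15) equals $\frac12E[\Delta_0\Delta_n]$, and $\Delta_0\Delta_n\ge0$. We may therefore keep only the terms with $2n<k\le3n$.

Let $H_k=\sum_{l\ge k}l^{-1-d}X_l$. For $0\le m<k\le l$, we have $l-m\ge l(k-m)/k$. So (3), shifted to start at $i$, gives
$$S_i\le\sum_{m=i}^{k-1}Z(i,m)\Big(1+C\Big(\frac k{k-m}\Big)^{1+d}H_k\Big).$$
The factors $Z(i,m)$ are independent of $\mathcal G_k$. Also $k-i\ge k/2$, so
$$\sum_{m=i}^{k-1}(1+m-i)^{-\kappa}(k-m)^{-\kappa}\le Ck^{-\kappa}.$$
With (14), this yields

$$E[S_i^\theta\mid\mathcal G_k]\le C(1+H_k^\theta). \tag{16}$$

Fix $\varepsilon>0$, and fix $c_1>0$ with $P(\xi'\le1-c_1)>0$. Define
$$A_k=\{\xi_k\ge1,\ S_k\ge n^{1+d},\ H_k\le n^\varepsilon\}\in\mathcal G_k.$$
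Take $n$ large. On $A_k\cap\{\xi'\le1-c_1\}$, replacing $\xi_k$ by $\xi'$ lowers $S_i$ by at least $c_1a_{k-i}S_k\ge c$. By concavity, it lowers $S_i^r$ by at least $cS_i^{r-1}\ge c/S_i$. On this event, Jensen's inequality and (16) give
$$\Delta_i\ge cE[S_i^{-1}\mid\mathcal G_k]\ge cE[S_i^\theta\mid\mathcal G_k]^{-1/\theta}\ge cn^{-\varepsilon}.$$

Let $B$ be the event that some $k\in(2n,3n]$ has $\xi_k\ge1$ and $S_k\ge n^{1+d}$. Since $H_k\le H_{2n}$,

$$\operatorname{Cov}(X_0^r,X_n^r)\ge cn^{-2\varepsilon}\sum_{2n<k\le3n}P(A_k)\ge cn^{-2\varepsilon}\big(P(B)-P(H_{2n}>n^\varepsilon)\big). \tag{17}$$

By Theorem 1 and Proposition 3, $EZ^*=\infty$. Apply Lemma 4 with $x=n^{1+d}$ and exponent $\varepsilon/10$. The interval $(2n,3n]$ contains at least $cn/\log n$ disjoint blocks $[k,k+\ell]$ with $\ell=\lceil C\log n\rceil$. Independently for each block, the event
$$\Big\{\xi_k\ge1,\ \max_{m\le\ell}Z(k,k+m)\ge n^{1+d}\Big\}$$
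has probability at least $cn^{-1-d-\varepsilon/5}$, and it implies $B$. So $P(B)\ge n^{-d-\varepsilon/4}$ for large $n$.

On the other hand, if $\theta$ is close enough to 1,
$$P(H_{2n}>n^\varepsilon)\le n^{-\varepsilon\theta}EH_{2n}^\theta\le Cn^{1-\kappa-\varepsilon\theta}\le Cn^{-d-\varepsilon/2}.$$
By (17), the covariance is at least $cn^{-d-3\varepsilon}$ for large $n$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎
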